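\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Lc}{L^2_{\mathrm{comp}}(\R)}

\title[Viscosity limit via a Riccati equation]{An elementary proof of the viscosity limit for\\
Wigner-von Neumann type Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kameoka and Nakamura defined resonances for one dimensional Schr\"odinger operators with oscillating,
slowly decaying potentials, and showed that they are viscosity limits of eigenvalues.
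We derive both results from a single contraction argument for a Riccati equation.
The proof applies to a larger class, which contains the original Wigner-von Neumann potential.
\end{abstract}

\maketitle

\section{Introduction}
This paper gives a short proof of the two theorems of Kameoka and Nakamura~\cite{KN} on the resonances of
\[
P=-\frac{d^2}{dx^2}+V(x)\quad\text{on } L^2(\R).
\]
We work under the following hypothesis, which is weaker than theirs.

\begin{assumption}\label{ass}
$V\in C(\R;\R)$, and there are $R_0,K>0$ such that
\[
V(x)=\sum_{\ell\in\Z}V_\ell(x)e^{2i\ell x},\qquad x\in\R,\ |x|>R_0.
\]
Here each $V_\ell$ is holomorphic in $\Sigma=\{x\in\C\mid |\re x|>R_0,\ |\im x|<K|\re x|\}$, and
\[
\nu(R)=\sum_{\ell\in\Z}\sup\{|V_\ell(x)|\mid x\in\Sigma,\ |\re x|>R\},\qquad R\ge R_0,
\]
is finite and tends to $0$ as $R\to\infty$.
\end{assumption}

The potentials of \cite{KN} are the finite sums $\sum_j s_jW_j$ of real functions in which
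$s_j=\sum_\ell a_{j,\ell}e^{2i\ell x}$ with $\sum_\ell|a_{j,\ell}|<\infty$, and $W_j$ is smooth on $\R$ and
extends holomorphically to $\Sigma$ with $|W_j(x)|\le C|x|^{-\mu}$, $\mu>0$.
They satisfy Assumption~\ref{ass} with $V_\ell=\sum_ja_{j,\ell}W_j$ and $\nu(R)=O(R^{-\mu})$.
The model case is $a\sin(2x)/x$.

Let $\mathcal T=\{0,1,4,9,\dots\}$ be the set of thresholds, and let $R_+(z)=(z-P)^{-1}$ for $z$ in the
upper half plane $\C_+$. For $0<\tau<\pi/2$ we put
\[
\Omega_\tau=\bigl\{k^2\bigm| \re k>0,\ \im k>-\tan\tau\cdot\operatorname{dist}(\re k,\Z)\bigr\}.
\]
This is a complex neighborhood of $[0,\infty)\setminus\mathcal T$, and it contains $\C_+$.

\begin{thm}\label{thm-1}
Suppose that Assumption~\ref{ass} holds, and let $\tau_1=\arctan K$. For all $f,g\in\Lc$, the function
$(f,R_+(z)g)$ extends meromorphically from $\C_+$ to $\Omega_{\tau_1}$.
\end{thm}

\begin{remark}
The theorems of this paper apply to the original Wigner-von Neumann potential
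(\cite{NW}, \cite[Section~XIII.13]{RS}), a case left open in \cite{KN}.
With $\gamma=2x-\sin2x$, this potential is, for $x\ne0$,
\[
V=-32(1+\gamma^{-2})^{-2}\bigl((\gamma^{-1}+\gamma^{-3})\sin x\cos x+(\gamma^{-4}-3\gamma^{-2})\sin^4x\bigr).
\]
Take $R_0=2$ and any $K$. The quantity $\nu(R)$ is a Banach algebra norm on coefficient sequences, and in it
$\gamma^{-1}=\sum_{j\ge0}(2x)^{-j-1}\sin^j2x$ has norm at most $(2R-1)^{-1}$.
Expanding $V$ in powers of $\gamma^{-1}$ gives Assumption~\ref{ass} with $\nu(R)=O(1/R)$.
\end{remark}

Resonances and their multiplicities are defined as in \cite{KN}. By the rank of a sesquilinear form $b$
we mean the largest size of an invertible matrix $(b(f_i,g_j))_{i,j}$.

\begin{defi}
The set $\mathrm{Res}(P)$ of resonances consists of the poles in $\Omega_{\tau_1}$ of the functions
$(f,R_+(\cdot)g)$, $f,g\in\Lc$. For $z\in\Omega_{\tau_1}$, the multiplicity $m_z$ is the rank of the form
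$(f,g)\mapsto\operatorname{res}_{\zeta=z}(f,R_+(\zeta)g)$ on $\Lc$.
\end{defi}

We next add a quadratic absorbing potential:
\[
P_\varepsilon=-\frac{d^2}{dx^2}+V(x)-i\varepsilon x^2,\qquad\varepsilon>0.
\]
Its domain consists of the $u\in H^1(\R)$ with $xu,\,P_\varepsilon u\in L^2(\R)$, and we write $P_0=P$.
Up to a multiple of $\|u\|^2$, the form of $e^{i\pi/4}P_\varepsilon$ is coercive on
$\{u\in H^1\mid xu\in L^2\}$, a space compactly embedded in $L^2$.
So $P_\varepsilon$ has compact resolvent by the Lax-Milgram lemma.
We count its eigenvalues with algebraic multiplicity.

\begin{thm}\label{thm-2}
Suppose that Assumption~\ref{ass} holds, and let $\tau_2=\min\{\tau_1,\pi/8\}$.
In $\Omega_{\tau_2}$, the eigenvalues of $P_\varepsilon$ converge as $\varepsilon\to+0$ to the discrete set
$\mathrm{Res}(P)$, with multiplicities. That is, every $z\in\Omega_{\tau_2}$ admits $\rho_0>0$ with the
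following property. If $0<\rho<\rho_0$, then for all sufficiently small $\varepsilon>0$ the disc
$B(z,\rho)=\{\zeta\mid|\zeta-z|\le\rho\}$ contains exactly $m_z$ eigenvalues of $P_\varepsilon$.
\end{thm}

The theorems of \cite{KN} assert these conclusions in some complex neighborhood of
$[0,\infty)\setminus\mathcal T$, so they follow from Theorems~\ref{thm-1} and~\ref{thm-2}.
The neighborhoods are compared in Remark~\ref{rem-region}.

The idea of the proof is to construct the logarithmic derivative of the outgoing solution of
$P_\varepsilon u=zu$ in the form
\[
\frac{u'}{u}=ip+\sum_{\ell\in\Z}w_\ell(x)e^{2i\ell x},\qquad p=\sqrt{z+i\varepsilon x^2}.
\]
The amplitudes $w_\ell$ are continued to a complex sector, while the exponentials are only ever evaluated
on the real line. The Riccati equation for $u'/u$ then asks us to invert $\partial_x+2i(p+\ell)$ for each $\ell$.
We integrate along a ray, tilted up or down according to the sign of $\re\sqrt z+\ell$.
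The integrand decays exponentially on this ray, and the absorbing potential only improves the decay.
Thus $\varepsilon$ is an ordinary parameter in a contraction argument, and the solutions are continuous
down to $\varepsilon=0$. Resonances and eigenvalues are the zeros of their Wronskian, and the classical
Rouch\'e theorem finishes the proof.

The proof in \cite{KN} (see also \cite{Ka}) rests on a periodic complex distortion in the Fourier space.
It requires the analyticity and relative compactness of the distorted potential, a density theorem for
analytic vectors, a semiclassical resolvent estimate, and the Gohberg-Sigal theorem.
None of these is needed here. On the other hand, our method is restricted to one dimension.
The viscosity limit for scattering resonances is due to Zworski~\cite{Z}, and was extended to other classes
of operators by Xiong~\cite{X1}, \cite{X2}, \cite{X3} and Kameoka~\cite{Ka2}.
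Stefanov~\cite{St} treated fixed absorbing potentials.

The individual tools we use are classical. Integration along complex paths on which the phase has monotone
imaginary part is the method of progressive paths in Liouville-Green theory \cite[Chapter~6]{O}.
Jost solutions for potentials analytic in a sector were continued in the energy by Brown-Eastham~\cite{BE}
and Seri-Knauf-Degli Esposti-Jecko~\cite{SKDJ}. A contour rotated according to the sign of the frequency
also appears in \cite{KN}, in the estimate of $\hat W_j$. For the asymptotic integration of oscillating
potentials on the real line, see Harris-Lutz~\cite{HL}. The link between multiplicities and zeros of a
Wronskian is well known (cf.~\cite{Na}), and Stepanenko~\cite{Ste} studies dissipative barriers through
such zeros. What appears to be new is the use of a different ray for each Fourier mode of the Riccati
equation, uniformly in $\varepsilon$.

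In Section~2 we construct the outgoing solutions and deduce Theorem~\ref{thm-1}.
Section~3 contains the proof of Theorem~\ref{thm-2}.

\section{The Riccati equation in a sector}
Square roots are principal, and $k=\sqrt z$. We fix an integer $n\ge1$, an angle $0<\tau\le\tau_1$
and a number $0<c<\frac14\sin\tau$, and set
\[
U=U_{n,\tau,c}=\bigl\{k^2\bigm|\sin\tau\cdot\min\{\re k-n+1,\ n-\re k\}-\cos\tau\cdot|\im k|>c\bigr\}.
\]
As $z$ ranges over $U$, $k$ ranges over an open rhombus which lies in $\{|\arg k|<\tau\}$ and contains
$n-\frac12+ic$. In particular, $U$ and $U\cap\C_+$ are connected. We have
\begin{equation}\label{eq-cover}
\Omega_\tau=\C_+\cup\bigcup_{n,c}U_{n,\tau,c}.
\end{equation}
For $R\ge R_0$, to be chosen later, let $S=\{x\in\C\mid|\arg(x-R)|<\tau\}\subset\Sigma$.
To the $\ell$-th Fourier mode we assign the direction
\[
e_\ell=e^{i\tau}\quad(\ell>-n),\qquad e_\ell=e^{-i\tau}\quad(\ell\le-n).
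\]
The ray $x+te_\ell$, $t\ge0$, stays in $S$ whenever $x\in S$.

\subsection{Outgoing solutions}
\begin{lemma}\label{lem-p}
Let $z\in U$ and $x\in S$. Suppose either that $\varepsilon=0$, or that $\varepsilon>0$ and $\tau<\pi/8$.
Then $z+i\varepsilon x^2\notin(-\infty,0]$, and $p=\sqrt{z+i\varepsilon x^2}$ satisfies
\[
\im\bigl(e_\ell(p+\ell)\bigr)>c\quad(\ell\in\Z),\qquad|\partial_xp|\le C_\tau\sqrt\varepsilon,
\]
where $C_\tau$ depends only on $\tau$.
\end{lemma}

\begin{proof}
If $\varepsilon=0$, then $p=k$, and by the definition of $U$
\begin{equation}\label{eq-k}
\im\bigl(e_\ell(k+\ell)\bigr)=\sin\tau\cdot|\re k+\ell|+\cos\tau\cdot\im k>c.
\end{equation}
Now let $\varepsilon>0$ and $\tau<\pi/8$. The number $\zeta=i\varepsilon x^2$ has argument $2\alpha$,
where $|\alpha-\pi/4|<\tau$. Both $z$ and $\zeta$ lie in the cone $\{-2\tau<\arg\le2\alpha\}$, whose opening
is less than $\pi/2+4\tau<\pi$. Hence $z+\zeta$ lies in this cone too, and $|z+\zeta|\ge|\zeta|\cos4\tau$.
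This gives $|\partial_xp|=\varepsilon|x|/|p|\le(\varepsilon/\cos4\tau)^{1/2}$.
Moreover $p$ and $k$, and therefore $p+k$, lie in $\{-\tau<\arg\le\alpha\}$. Thus
\[
\arg(p-k)=\arg\frac{\zeta}{p+k}\in[\alpha,\,2\alpha+\tau)\subset(\pi/8,\,7\pi/8).
\]
So $\im(e^{\pm i\tau}(p-k))>0$, and it remains to add \eqref{eq-k}.
\end{proof}

\begin{prop}\label{prop}
Let $I=\{0\}$ or, if $\tau<\pi/8$, let $I=[0,\varepsilon_0]$ with $\varepsilon_0>0$ sufficiently small.
For $(z,\varepsilon)\in U\times I$ there are nontrivial solutions $u_\pm(x;z,\varepsilon)$ of
\begin{equation}\label{eq-ode}
-u''+(V-i\varepsilon x^2)u=zu,\qquad x\in\R,
\end{equation}
with the following properties.
\begin{enumerate}
\item[(i)] $u_\pm$ and $u_\pm'$ are continuous in $(x,z,\varepsilon)$ and holomorphic in $z$.
\item[(ii)] If $\varepsilon>0$ or $\im k>c/2$, then $u_\pm$ and $u'_\pm$ decay exponentially as $x\to\pm\infty$.
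\end{enumerate}
\end{prop}

\begin{proof}
Assumption~\ref{ass} is invariant under $x\mapsto-x$, so it suffices to construct $u_+$.
Let $\mathcal B$ be the space of sequences $w=(w_\ell)_{\ell\in\Z}$ of continuous functions on
$S\times U\times I$, holomorphic in $(x,z)$, such that
\[
\|w\|=\sum_\ell\sup|w_\ell|<\infty.
\]
It is a commutative Banach algebra under the product $(v*w)_\ell=\sum_jv_jw_{\ell-j}$.
For $v\in\mathcal B$ we define
\[
(Tv)_\ell(x)=-\int_x^{x+e_\ell\infty}\exp\Bigl(2i\int_x^y(p(s)+\ell)\,ds\Bigr)v_\ell(y)\,dy,
\]
where both integrals are taken along the ray $y=x+te_\ell$, $t\ge0$.
By Lemma~\ref{lem-p} the exponential has modulus at most $e^{-2ct}$. By dominated convergence,
$T$ therefore maps $\mathcal B$ into itself, and $\|T\|\le1/(2c)$.
If $Q$ is a primitive of $p+\ell$ on $S$, then
$e^{2iQ}(Tv)_\ell=-\int_x^{x+e_\ell\infty}e^{2iQ}v_\ell\,dy$. Differentiating in the direction $e_\ell$, we obtain
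\begin{equation}\label{eq-T}
(Tv)_\ell'+2i(p+\ell)(Tv)_\ell=v_\ell.
\end{equation}

Put $F_0=V_0-ip'$ and $F_\ell=V_\ell$ for $\ell\ne0$.
Since $\|F\|\le\nu(R)+C_\tau\sqrt{\max I}$, we can choose $R$ and $\varepsilon_0$ so that $\|F\|\le c^2/2$.
Then $w\mapsto T(F-w*w)$ maps the ball $\|w\|\le c/2$ into itself, with Lipschitz constant $1/2$.
Let $w$ be its fixed point, and set
\[
\varphi(x)=\sum_\ell w_\ell(x)e^{2i\ell x}\qquad\text{for real }x>R.
\]
Then $|\varphi|\le c/2$, and \eqref{eq-T} gives
\[
(w_\ell e^{2i\ell x})'=\bigl(F_\ell-(w*w)_\ell-2ipw_\ell\bigr)e^{2i\ell x}.
\]
The right hand sides are summable locally uniformly in $x$, so $\varphi'=V-ip'-\varphi^2-2ip\varphi$.
In other words, $h=ip+\varphi$ solves the Riccati equation
\[
h'+h^2=V-p^2=V-i\varepsilon x^2-z.
\]
Hence $u_+(x)=\exp\int_{R+1}^xh$ solves \eqref{eq-ode} on $(R,\infty)$, and we extend it to a solution on $\R$.
Its Cauchy data $(1,h(R+1))$ at $x=R+1$ are continuous in $(z,\varepsilon)$ and holomorphic in $z$,
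which gives (i). Finally, as $x\to+\infty$ we have $h=O(x)$ and $\re h\le c/2-\im p$.
Here $\im p=\im k$ if $\varepsilon=0$, and $\im p\to+\infty$ if $\varepsilon>0$. This proves (ii).
\end{proof}

\subsection{Resonances as zeros of the Wronskian}
We define the Wronskian and the Green kernel by
\[
D_\varepsilon(z)=u_-u_+'-u_-'u_+,\qquad
G_\varepsilon(x,y;z)=\frac{u_-(\min\{x,y\})\,u_+(\max\{x,y\})}{D_\varepsilon(z)},
\]
and write $G_\varepsilon(z)$ for the corresponding integral operator.

Suppose that $z\in U\setminus\sigma(P_\varepsilon)$ and that $(z,\varepsilon)$ is as in (ii).
Then $D_\varepsilon(z)\ne0$, since otherwise $u_+$ would be an eigenfunction.
For $g\in\Lc$, the function $u=G_\varepsilon(z)g$ solves $(z-P_\varepsilon)u=g$ by variation of constants.
It is a multiple of $u_\pm$ near $\pm\infty$, so it belongs to the domain of $P_\varepsilon$.
For such $(z,\varepsilon)$ we thus have
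\begin{equation}\label{eq-green}
(f,(z-P_\varepsilon)^{-1}g)=(f,G_\varepsilon(z)g),\qquad f,g\in\Lc.
\end{equation}
For each $\varepsilon\in I$, these $z$ form a nonempty open set. Hence $D_\varepsilon\not\equiv0$,
and the right hand side of \eqref{eq-green} is meromorphic in $U$, with poles only at zeros of $D_\varepsilon$.

\begin{proof}[Proof of Theorem~\ref{thm-1}]
Take $\tau=\tau_1$ and $I=\{0\}$. By \eqref{eq-green}, the meromorphic function $(f,G_0(z)g)$ equals
$(f,R_+(z)g)$ where $\im k>c/2$, and hence on all of $U\cap\C_+$.
The connected sets $U_{n,\tau,c}$ increase as $c$ decreases, and are disjoint for different $n$.
So these continuations are compatible, and \eqref{eq-cover} completes the proof.
\end{proof}

The next lemma computes the multiplicities of resonances and of eigenvalues at the same time.

\begin{lemma}\label{lem-rank}
Let $\varepsilon\in I$, and let $m\ge0$ be the order of vanishing of $D_\varepsilon$ at $z_0\in U$.
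Then the form $(f,g)\mapsto\operatorname{res}_{z=z_0}(f,G_\varepsilon(z)g)$ on $\Lc$ has rank $m$.
\end{lemma}

\begin{proof}
We may assume $m\ge1$. For $z$ near $z_0$, choose a solution $\psi$ of \eqref{eq-ode}, holomorphic in $z$,
with $u_-\psi'-u_-'\psi=1$. (Prescribe $\psi=0$ and $\psi'=1/u_-$ at a point where $u_-(\cdot\,;z_0,\varepsilon)\ne0$.)
Then $u_+=a(z)u_-+D_\varepsilon(z)\psi$ with $a$ holomorphic, and $a(z_0)\ne0$ because $u_+$ is nontrivial. Thus
\[
G_\varepsilon(x,y;z)=\frac{a(z)}{D_\varepsilon(z)}\,u_-(x)u_-(y)+u_-(\min\{x,y\})\,\psi(\max\{x,y\}),
\]
and the last term is holomorphic in $z$. We expand $u_-=\sum_{j\ge0}\phi_j(x)(z-z_0)^j$ and
$a/D_\varepsilon=\sum_jb_j(z-z_0)^{-j-1}$, so that $b_{m-1}\ne0$ and $b_j=0$ for $j\ge m$.
The residue of the kernel is then
\[
\sum_{i,j=0}^{m-1}b_{i+j}\,\phi_i(x)\phi_j(y).
\]
The matrix $(b_{i+j})$ is invertible, since it has $b_{m-1}$ on the antidiagonal and zeros below it.
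By \eqref{eq-ode}, the differential expression $P_\varepsilon-z_0$ annihilates $\phi_0\not\equiv0$ and maps
$\phi_j$ to $\phi_{j-1}$ for $j\ge1$. So the $\phi_j$ are linearly independent, and the rank is $m$.
\end{proof}

For any $\tau\le\tau_1$, \eqref{eq-green} and the identity theorem show that $(f,G_0(z)g)$ agrees in $U$
with the continuation of $(f,R_+(z)g)$. By Lemma~\ref{lem-rank}, the resonances in $U$ are therefore
exactly the zeros of $D_0$, and
\begin{equation}\label{eq-mult}
m_z=\operatorname{ord}_zD_0,\qquad z\in U.
\end{equation}
In particular, $\mathrm{Res}(P)$ is discrete and all multiplicities are finite.

\section{Viscosity limit}
\begin{proof}[Proof of Theorem~\ref{thm-2}]
There are no resonances in $\C_+$. There are no eigenvalues of $P_\varepsilon$ there either, because
$\im(u,P_\varepsilon u)=-\varepsilon\|xu\|^2\le0$. By \eqref{eq-cover}, we may thus assume that
$z\in U=U_{n,\tau,c}$ for some $n$, $c$ and $\tau<\tau_2$. We apply Proposition~\ref{prop} with $I=[0,\varepsilon_0]$.

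Let $0<\varepsilon\le\varepsilon_0$ and $\lambda\in U$. The algebraic multiplicity of $\lambda$ as an
eigenvalue of $P_\varepsilon$ is the rank of the Riesz projection
$\Pi=\operatorname{res}_{\zeta=\lambda}(\zeta-P_\varepsilon)^{-1}$. Since $\Lc$ is dense in $L^2(\R)$,
this is the rank of the form $(f,\Pi g)$ on $\Lc$. By \eqref{eq-green} and Lemma~\ref{lem-rank}, it equals
$\operatorname{ord}_\lambda D_\varepsilon$. So the eigenvalues of $P_\varepsilon$ in $U$ are the zeros of
$D_\varepsilon$, with the same multiplicities.

Choose $\rho_0$ so that $B(z,\rho_0)\subset U$ and $D_0$ has no zero in $B(z,\rho_0)\setminus\{z\}$,
and let $0<\rho<\rho_0$. By Proposition~\ref{prop}~(i), $D_\varepsilon\to D_0$ uniformly on
$\partial B(z,\rho)$ as $\varepsilon\to+0$. For small $\varepsilon$, Rouch\'e's theorem then shows that
$D_\varepsilon$ and $D_0$ have the same number of zeros in $B(z,\rho)$. This number is $m_z$ by \eqref{eq-mult}.
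\end{proof}

\begin{remark}\label{rem-region}
The angle $\pi/8$ in Theorem~\ref{thm-2} cannot be increased. For $V=0$ there are no resonances, while the
eigenvalues $e^{-i\pi/4}\sqrt\varepsilon\,(2j+1)$, $j\ge0$, of $P_\varepsilon$ (see \cite{D}, \cite{Z})
accumulate on the whole ray $\arg z=-\pi/4$. This ray meets $\Omega_\tau$ as soon as $\tau>\pi/8$.

The neighborhoods in the proofs of \cite{KN} lie above the curve $(\xi-i\delta|\sin\pi\xi|)^2$, $\xi\ge0$,
where the distortion parameter must satisfy $\pi\delta<K$. (The preprint has $\delta<K$, as the Lipschitz
constant $\pi$ of $\sin\pi\xi$ is omitted there.) Since $|\sin\pi\xi|\le\pi\operatorname{dist}(\xi,\Z)$,
all these sets are contained in $\Omega_{\tau_1}$, and those with $\pi\delta\le\tan(\pi/8)$ are contained
in $\Omega_{\tau_2}$. For larger $\delta$, the preprint also considers the viscosity limit in regions
truncated near the thresholds. These are not part of the statement of its theorem, and we do not treat them.
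\end{remark}

\end{document}
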